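\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newenvironment{proof}{\noindent{\bf Proof.} \rm}{\hfill$\square$\medskip}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\per{\mathop{\rm per}\nolimits}
\def\HH{{\rm HH}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\cH{{\mathcal H}}

\begin{document}

\title{The integral form of a schurian piecewise hereditary algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a schurian piecewise hereditary algebra with vanishing second Hochschild cohomology has a multiplicative basis, and that its derived equivalence with a hereditary or canonical algebra can be chosen over the integers. It follows that piecewise heredity of a finite poset does not depend on the field, and that derived equivalent piecewise hereditary posets are universally derived equivalent.
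\end{abstract}

\section{Introduction}

A finite poset $X$ has an incidence algebra $kX$ over every field $k$. The homological properties of $kX$ may vary with $k$: for instance, its Hochschild cohomology is the cohomology of the order complex of $X$, see \cite{GS}. Derived equivalences between incidence algebras were studied by Ladkani in \cite{L1}. In \cite{L2}, he constructed equivalences which are \textit{universal}, that is, valid for diagrams in any abelian category. This raises the question whether posets which are derived equivalent over one field are universally so.

We consider the posets whose incidence algebra is piecewise hereditary, studied for instance in \cite{L3,MM}. For these there is a prior question, namely whether the class itself depends on the field. We answer the latter question completely, and the former for this class. We do not treat arbitrary posets.

The natural setting is that of schurian algebras. The non-zero spaces $e_xAe_y$ of a schurian algebra $A$ form, together with zero, a semigroup $S$, whose contracted semigroup algebra $RS$ is defined over every commutative ring $R$. We prove the following.

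\begin{theorem}
Let $k$ be an algebraically closed field and $A$ a connected schurian piecewise hereditary $k$-algebra with semigroup $S$. If $\HH^2(A)=0$, then $A\cong kS$, and $\Z S$ is derived equivalent to the path algebra over $\Z$ of an acyclic quiver, or to a canonical algebra over $\Z$ with three weights.
\end{theorem}

The vanishing of $\HH^2(A)$ is automatic for iterated tilted algebras, for incidence algebras, and for algebras of the form $kS$ in characteristic two. In particular, every schurian iterated tilted algebra has a multiplicative basis. Such bases were known to exist for representation-finite algebras \cite{BGRS} and for schurian strongly simply connected ones \cite{ACMT}. For posets, we deduce that if $kX$ is piecewise hereditary for one algebraically closed field, then it is so for all fields. Moreover, every poset derived equivalent to $X$ over some field is then universally derived equivalent to $X$.

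The proof has two steps. We first lift a tilting complex to $\Z$ by means of mutations. This idea is due to Crawley-Boevey \cite{CB2}, who used it for exceptional representations of quivers. It yields some integral form of $A$, and the point is to identify this form with $\Z S$. We show that its structure constants are $0$ and $\pm1$, and we remove the signs by a Hochschild cohomology computation in characteristic two, whatever the characteristic of $k$. Treating structure constants as a cocycle goes back to \cite{BrG,BGRS}.

Section 2 contains the preliminaries. The lifting is carried out in Section 3, the main theorem and its consequences are proved in Section 4, and Section 5 is devoted to posets.

\section{Preliminaries}

\subsection{Notations}
The letters $k$ and $F$ always denote algebraically closed fields. Algebras over a field are finite dimensional, basic and connected, and posets are finite and connected. For a ring $A$, we denote by $\per A$ the homotopy category of bounded complexes of finitely generated projective right $A$-modules. If $M$ is a ring or a complex of abelian groups, we write $M_F=M\otimes_\Z F$.

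Let $(e_x)$ be a complete set of primitive orthogonal idempotents of a $k$-algebra $A$. We say that $A$ is \textit{schurian} if $\dim e_xAe_y\leq1$ for all $x,y$. The non-zero subspaces $s_{xy}=e_xAe_y$ and the zero subspace then form a semigroup $S$ under multiplication, the \textit{semigroup of} $A$. For a commutative ring $R$, we let $RS$ be the $R$-algebra with basis $S\setminus\{0\}$ and product induced from $S$. The semigroup of $kS$ is again $S$. We say that $A$ \textit{has a multiplicative basis} if $A\cong kS$.

A poset $X$ defines such a semigroup, with one element $s_{xy}$ for each pair $x\leq y$ and with $s_{xy}s_{yz}=s_{xz}$. The corresponding algebra is the \textit{incidence algebra} $RX$.

By \cite{R1}, two rings $\Lambda$ and $B$ are derived equivalent if and only if $B\cong\End T$ for a \textit{tilting complex} $T$. This means that $T$ generates $\per\Lambda$ as a thick subcategory and that $\Hom(T,T[i])=0$ for $i\neq0$. Hochschild cohomology is a derived invariant, see \cite{R2}.

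\subsection{Mutations}
Let $R$ be $\Z$ or a field, and $\Lambda$ be an $R$-algebra which is free of finite rank. For $E,E'\in\per\Lambda$, the total complex $\Hom^\bullet(E,E')$ is a bounded complex of free $R$-modules of finite rank. Its cohomology is $\Hom^*(E,E')=\bigoplus_i\Hom(E,E'[i])$. Let $L_EE'$ and $R_{E'}E$ be the cones of the canonical maps
$$\Hom^\bullet(E,E')\otimes_RE\to E'\qquad\mbox{and}\qquad E\to\Hom^\bullet(E,E')^\vee\otimes_RE',$$
where $(-)^\vee$ denotes the $R$-dual. A \textit{mutation} of a sequence of objects replaces two consecutive terms $(E,E')$ by $(L_EE',E)$ or by $(E',R_{E'}E)$. Mutations commute with extension of scalars, and they preserve the thick subcategory generated by the sequence.

Assume that $R$ is a field. A sequence $(E_1,\dots,E_n)$ is \textit{exceptional} if $\Hom^*(E_i,E_i)=R$ for all $i$ and $\Hom^*(E_j,E_i)=0$ for $j>i$. It is \textit{complete} if it also generates $\per\Lambda$. A mutation of an exceptional sequence is exceptional, see \cite{Bo}.

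\subsection{Piecewise hereditary algebras}
An algebra is \textit{piecewise hereditary} if its bounded derived category is equivalent to that of a hereditary abelian category $\cH$. Every indecomposable object of $\D^b(\cH)$ is a shift of an object of $\cH$.

Recall from \cite{Ri} that a \textit{canonical algebra} with $t\geq3$ weights $p_1,\dots,p_t\geq2$ is given by $t$ paths $w_1,\dots,w_t$, of lengths $p_1,\dots,p_t$, from a source $0$ to a sink $\omega$. These paths have no other point in common. The relations say that they span $t$ prescribed distinct lines in a two-dimensional space. We use the following results, valid over any algebraically closed field.
\begin{itemize}
\item[(P1)] An algebra is piecewise hereditary if and only if it is derived equivalent to the path algebra of an acyclic quiver or to a canonical algebra \cite{GL,Ha2}. In the first case it is called \textit{iterated tilted}.
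\item[(P2)] For such a path algebra, $\HH^n=0$ for $n\geq2$. For a canonical algebra with $t$ weights, $\dim\HH^2=t-3$ and $\HH^n=0$ for $n\geq3$, see \cite{Ha1}.
\item[(P3)] Any two complete exceptional sequences in the derived category of a piecewise hereditary algebra are related, up to isomorphism, by mutations and by shifts of their terms \cite{CB1,Me}.
\item[(P4)] If $M,N\in\cH$ are indecomposable and $\Ext^1(N,M)=0$, then every non-zero morphism $M\to N$ is a monomorphism or an epimorphism \cite[4.1]{HR}.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{pair}
Let $A$ be a piecewise hereditary $k$-algebra.
\begin{itemize}
\item[(a)] If $(E,E')$ is an exceptional sequence in $\per A$, then $\Hom^*(E,E')$ is non-zero in at most one degree.
\item[(b)] The indecomposable projective $A$-modules, suitably ordered, form a complete exceptional sequence.
\end{itemize}
\end{lemma}

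\begin{proof}
(a) We may assume that $E,E'\in\cH$ and that there is a non-zero morphism $E\to E'$. If it is a monomorphism, then $\Ext^1(E,E')$ is a quotient of $\Ext^1(E',E')=0$. Otherwise it is an epimorphism by (P4), and $\Ext^1(E,E')$ is a quotient of $\Ext^1(E,E)=0$.

(b) We must exclude a cycle of non-zero non-isomorphisms between indecomposable projectives. Such a cycle lies in a single shift of $\cH$, and its objects have no extensions with one another. Thus (P4) applies to any two of them. The morphisms cannot all be monomorphisms, nor all epimorphisms, because their composite is nilpotent. Hence a proper epimorphism is followed somewhere by a proper monomorphism. The composite of these two is non-zero and is neither a monomorphism nor an epimorphism, contrary to (P4).
\end{proof}

\begin{lemma}\label{product}
Let $A$ be a schurian piecewise hereditary $k$-algebra. If $e_xAe_y$, $e_yAe_z$ and $e_xAe_z$ are all non-zero, then $e_xAe_yAe_z=e_xAe_z$.
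\end{lemma}

\begin{proof}
By Lemma \ref{pair}(b), we may assume that $x,y,z$ are distinct, and then the projectives $(P_z,P_y,P_x)$ form an exceptional sequence. The cone $C$ of a non-zero morphism $P_z\to P_y$ is $L_{P_z}P_y$, so $(C,P_x)$ is exceptional. We have an exact sequence
$$0\to\Hom(C,P_x)\to e_xAe_y\to e_xAe_z\to\Hom(C,P_x[1])\to0$$
whose middle map is multiplication by a generator of $e_yAe_z$. If this map were zero, both end terms would be non-zero, contrary to Lemma \ref{pair}(a).
\end{proof}

\subsection{Example}
Piecewise heredity of an integral form does in general depend on the field, even in the schurian case. Let $m\geq2$ and let $B$ be the $\Z$-algebra given by the quiver with arrows
$$1\xrightarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }4,\qquad 1\xrightarrow{\ \gamma\ }3\xrightarrow{\ \delta\ }4,$$
bound by $\alpha\beta=m\,\gamma\delta$. If $m\neq0$ in $F$, then $B_F$ is the commutative square, which is tilted of type $\mathbb D_4$. If $m=0$ in $F$, then $B_F$ is not piecewise hereditary, by Lemma \ref{product} applied to the points $1,2,4$.

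\section{Lifting to the integers}

We call a ring $\Lambda$ a \textit{model} if it is of one of the following two kinds:
\begin{itemize}
\item[(a)] the path algebra $\Z Q$ of a finite connected acyclic quiver;
\item[(b)] the canonical algebra over $\Z$ with three weights, defined by the relation $w_1+w_2+w_3=0$.
\end{itemize}
A model is free of finite rank over $\Z$, and $\Lambda_F$ is piecewise hereditary for \textit{every} $F$. By (P1) and (P2), a piecewise hereditary $k$-algebra $A$ satisfies $\HH^2(A)=0$ if and only if it is derived equivalent to $\Lambda_k$ for some model $\Lambda$.

\begin{lemma}\label{free}
Let $K$ be a bounded complex of free abelian groups of finite rank. Assume that, for every $F$, the complex $K_F$ has non-zero cohomology in at most one degree. Then $K$ is homotopy equivalent to a free abelian group placed in a single degree.
\end{lemma}

\begin{proof}
The complex $K$ is a direct sum of shifts of $\Z$ and of complexes $\Z\xrightarrow{m}\Z$ with $m\geq1$. A summand with $m>1$ would give cohomology in two degrees when the characteristic of $F$ divides $m$. The summands with $m=1$ are contractible, and the remaining ones all lie in the same degree.
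\end{proof}

\begin{proposition}\label{lift}
Let $\Lambda$ be a model, $T=\bigoplus_xT_x$ a basic tilting complex over $\Lambda_k$ with indecomposable summands $T_x$, and $A=\End T$. There exists a tilting complex $\tilde T=\bigoplus_x\tilde T_x$ over $\Lambda$ with $(\tilde T_x)_k\cong T_x$, whose endomorphism ring $B$ has the following properties.
\begin{itemize}
\item[(a)] The group $e_xBe_y$ is free of rank $\dim e_xAe_y$, and $e_xBe_x=\Z e_x$.
\item[(b)] There is an isomorphism $B_k\cong A$ preserving the idempotents $e_x$.
\item[(c)] For every commutative ring $R$, the algebras $B\otimes R$ and $\Lambda\otimes R$ are derived equivalent.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{pair}(b), the $T_x$ can be ordered so as to form a complete exceptional sequence. By (P3), this sequence is obtained from the sequence of indecomposable projective $\Lambda_k$-modules by mutations and shifts. Apply the same operations to the projective $\Lambda$-modules attached to the points of the quiver, and call $(\tilde T_x)$ the result. Then $(\tilde T_x)_k\cong T_x$, the $\tilde T_x$ generate $\per\Lambda$, and the $(\tilde T_x)_F$ form an exceptional sequence for every $F$.

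Since $\Lambda_F$ is piecewise hereditary, Lemma \ref{pair}(a) shows that each complex $\Hom^\bullet(\tilde T_y,\tilde T_x)$ satisfies the hypothesis of Lemma \ref{free}. It is therefore homotopy equivalent to a free group in a single degree. The rank of this group and, if it is non-zero, its degree can be read off after tensoring with $k$. They are $\dim e_xAe_y$ and $0$ respectively.

Thus $\tilde T$ is a tilting complex and $B_k\cong A$. The identity of $\tilde T_x$ generates $e_xBe_x\cong\Z$, because it remains non-zero over every $F$. This proves (a) and (b).

Finally, $\Hom^\bullet(\tilde T,\tilde T)$ is homotopy equivalent to $B$. Hence $\tilde T\otimes R$ is a tilting complex over $\Lambda\otimes R$ with endomorphism ring $B\otimes R$, which gives (c).
\end{proof}

\begin{corollary}\label{signs}
Assume moreover that $A$ is schurian, with semigroup $S$. Then $B$ has a $\Z$-basis $(b_s)_{s\in S\setminus\{0\}}$ with $b_{s_{xx}}=e_x$, such that $b_sb_t=0$ if $st=0$, and $b_sb_t=\pm b_{st}$ otherwise.
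\end{corollary}

\begin{proof}
For $s=s_{xy}$, let $b_s$ be a generator of $e_xBe_y$, equal to $e_x$ if $x=y$. We need only consider products $b_sb_t$ with $s=s_{xy}$ and $t=s_{yz}$.

If $e_xAe_z=0$, then $st=0$ and $b_sb_t\in e_xBe_z=0$. Otherwise $b_sb_t=m\,b_{s_{xz}}$ for some integer $m$. For every $F$, the algebra $B_F$ is schurian and piecewise hereditary, by Proposition \ref{lift}. Lemma \ref{product} shows that $m$ is non-zero in $F$. Hence no prime divides $m$, so $m=\pm1$. Taking $F=k$ also gives $st=s_{xz}$.
\end{proof}

\section{The main result and its consequences}

Let $C$ be an $F$-algebra and $E=\bigoplus_xFe_x$. Since $E$ is separable, $\HH^*(C)$ is computed by the complex of $E$-$E$-bimodule maps $C^{\otimes_En}\to C$ with the usual Hochschild differential $d$, see \cite{GS}. If $C$ is schurian, every bimodule map $C\to C$ acts by a scalar on each $e_xCe_y$. This observation underlies the computations of $\HH^1$ of schurian algebras in \cite{PS,AR}. Here we apply it to a primitive of a $2$-cocycle.

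\begin{theorem}\label{main}
Let $A$ be a schurian piecewise hereditary $k$-algebra with semigroup $S$, such that $\HH^2(A)=0$. Let $\Lambda$ be any model such that $A$ is derived equivalent to $\Lambda_k$. Then $A\cong kS$, and $RS$ is derived equivalent to $\Lambda\otimes R$ for every commutative ring $R$.
\end{theorem}

\begin{proof}
Let $B$ be as in Proposition \ref{lift}. By parts (b) and (c) of that proposition, it suffices to prove that $B\cong\Z S$.

Take the basis of Corollary \ref{signs}. For $s,t\in S$ with $st\neq0$, write
$$b_sb_t=(-1)^{f(s,t)}b_{st},\qquad f(s,t)\in\F_2.$$
The associativity of $B$ gives
\begin{equation}\label{cocycle}
f(t,u)-f(st,u)+f(s,tu)-f(s,t)=0\qquad\mbox{whenever }stu\neq0.
\end{equation}

Let $F$ be an algebraic closure of $\F_2$. The signs disappear over $F$, so $B_F=FS$. This algebra is derived equivalent to $\Lambda_F$, and (P2) yields $\HH^2(FS)=0$. Define a bimodule map $g:FS\otimes_EFS\to FS$ by
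$$g(s\otimes t)=\begin{cases}f(s,t)\,st&\mbox{if }st\neq0,\\0&\mbox{otherwise.}\end{cases}$$
Each of the four terms of $dg(s\otimes t\otimes u)$ is a multiple of $stu$. If $stu\neq0$, their coefficients add up to the left hand side of (\ref{cocycle}). Hence $dg=0$, and so $g=dh$ for some bimodule map $h:FS\to FS$.

Because $FS$ is schurian, $h(s)=\lambda_ss$ with $\lambda_s\in F$. The equation $g=dh$ then reads
$$f(s,t)=\lambda_s+\lambda_t-\lambda_{st}\qquad\mbox{whenever }st\neq0.$$
This linear system has coefficients in $\F_2$ and a solution in $F$. It therefore has a solution $(\mu_s)$ in $\F_2$.

Set $b'_s=(-1)^{\mu_s}b_s$. If $st=0$, then $b'_sb'_t=0$. If $st\neq0$, then
$$b'_sb'_t=(-1)^{\mu_s+\mu_t+f(s,t)}b_{st}=(-1)^{\mu_{st}}b_{st}=b'_{st}.$$
Thus $s\mapsto b'_s$ defines an isomorphism $\Z S\cong B$.
\end{proof}

\begin{corollary}\label{tilted}
Let $A$ be a schurian iterated tilted $k$-algebra with semigroup $S$. Then:
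\begin{itemize}
\item[(a)] $A$ has a multiplicative basis;
\item[(b)] among schurian iterated tilted algebras, $A$ is determined by its Cartan matrix;
\item[(c)] if $A$ is tilted of type $Q$, then so is $FS$ for every $F$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (a) follows from (P2) and Theorem \ref{main}. By Lemma \ref{product}, the Cartan matrix determines $S$, whence (b).

For (c), apply Proposition \ref{lift} to $\Lambda=\Z Q$ and to a tilting module $T$ with $\End T\cong A$. Each $(\tilde T_x)_F$ is an indecomposable complex over the hereditary algebra $FQ$, so it has cohomology in a single degree. By Lemma \ref{free}, this degree does not depend on $F$. It is zero for $F=k$. Hence $\tilde T_F$ is a tilting module, and its endomorphism algebra is $B_F\cong FS$.
\end{proof}

\begin{corollary}\label{two}
Let $A,A'$ be derived equivalent schurian piecewise hereditary $k$-algebras with semigroups $S,S'$. If $\HH^2(A)=0$, then $RS$ and $RS'$ are derived equivalent for every commutative ring $R$.
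\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $A$ and to $A'$ with the same model.
\end{proof}

Characteristic two serves as a test for all fields.

\begin{corollary}\label{chartwo}
Let $S$ be the semigroup of a schurian algebra. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $kS$ is piecewise hereditary for some $k$ of characteristic two;
\item[(b)] $KS$ is piecewise hereditary for every field $K$.
\end{itemize}
If they hold, then $\Z S$ is derived equivalent to a model.
\end{corollary}

\begin{proof}
Assume (a). We claim that $\HH^2(kS)=0$. By (P1) and (P2), we may suppose that $kS$ is derived equivalent to a canonical algebra $C$ with $t$ weights, and we must show that $t=3$.

By (P3), mutations and shifts transform the indecomposable projective $kS$-modules into the objects corresponding to the indecomposable projective $C$-modules. Perform these operations over $\F_2S$, and let $C'$ be the endomorphism algebra of the sum of the resulting objects. Then $C'\otimes_{\F_2}k\cong C$, compatibly with the idempotents.

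Choose an interior point $x_i$ on each path $w_i$. The subspaces $e_0C'e_{x_i}C'e_\omega$ are $t$ distinct lines in the plane $e_0C'e_\omega$, since this holds after extending scalars. A plane over $\F_2$ has only three lines. This proves the claim.

Theorem \ref{main} now gives a model $\Lambda$ such that $RS$ is derived equivalent to $\Lambda\otimes R$ for all $R$. For any field $K$, the algebra $\Lambda\otimes K$ is hereditary or is derived equivalent to the projective line over $K$ weighted at $0,1,\infty$. This gives (b). The converse is trivial.
\end{proof}

We do not know whether condition (a) may be weakened by allowing $k$ to have any characteristic. For posets it may, as we now show.

\section{Incidence algebras}

For a poset $X$ and an abelian category $\A$, let $\A^X$ be the category of commutative diagrams of shape $X$ in $\A$. Following \cite{L2}, we say that $X$ and $Y$ are \textit{universally derived equivalent} if $\D(\A^X)$ and $\D(\A^Y)$ are equivalent for every $\A$. We write $H^*(X,-)$ and $H_*(X,-)$ for the cohomology and homology of the order complex of $X$. The following lemma and its proof are due to Ladkani \cite{L1,L3}.

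\begin{lemma}\label{ladkani}
If $kX$ is piecewise hereditary, then $\HH^2(kX)=0$.
\end{lemma}

\begin{proof}
Let $k_X$ be the constant diagram with value $k$. Then
$$\HH^2(kX)\cong H^2(X,k)\cong\Ext^2_{kX}(k_X,k_X).$$
The module $k_X$ is indecomposable, so it corresponds to a shift of an object of a hereditary category. Hence the last group vanishes.
\end{proof}

\begin{theorem}\label{posets}
Let $X$ be a poset such that $kX$ is piecewise hereditary for one algebraically closed field $k$. Then:
\begin{itemize}
\item[(a)] there is a model $\Lambda$ such that $RX$ is derived equivalent to $\Lambda\otimes R$ for every commutative ring $R$; in particular, $KX$ is piecewise hereditary for every field $K$;
\item[(b)] if $Y$ is a poset such that $KX$ and $KY$ are derived equivalent $K$-algebras for one field $K$, then $X$ and $Y$ are universally derived equivalent.
\end{itemize}
\end{theorem}

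\begin{proof}
Statement (a) follows from Lemma \ref{ladkani} and Theorem \ref{main}.

For (b), we may extend scalars and assume that $K$ is algebraically closed. By (a), $KX$ is piecewise hereditary, and hence so is $KY$. Lemma \ref{ladkani} and Corollary \ref{two} show that the rings $B=\Z X$ and $B'=\Z Y$ are derived equivalent.

These rings are free over $\Z$. By \cite{R2}, there exist two-sided tilting complexes $\Delta$ of $B$-$B'$-bimodules and $\Theta$ of $B'$-$B$-bimodules which are inverse to each other under the derived tensor product. The bimodules in question are modules over incidence rings of posets, which are noetherian of finite global dimension. We may thus take $\Delta$ and $\Theta$ to be bounded complexes of finitely generated projective bimodules. There are then quasi-isomorphisms of complexes of bimodules
$$\Delta\otimes_{B'}\Theta\to B\qquad\mbox{and}\qquad\Theta\otimes_B\Delta\to B'.$$
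As complexes of left modules, their cones are bounded, acyclic and projective in each degree, hence contractible.

Identify $\A^X$ with the category of objects $M$ of $\A$ equipped with a right action of $B$, and similarly for $Y$. If $P$ is a finitely generated projective left $B$-module, then $M\otimes_BP$ is defined in $\A$ as a direct summand of a finite sum of copies of $M$. It is additive in $P$ and exact in $M$. Thus $-\otimes_B\Delta$ and $-\otimes_{B'}\Theta$ induce triangle functors between $\D(\A^X)$ and $\D(\A^Y)$. The two maps above induce natural transformations from their composites to the identity functors. The cones of these transformations are contractible as complexes over $\A$, so they are acyclic. The two functors are therefore quasi-inverse equivalences.
\end{proof}

In particular, torsion at any prime obstructs piecewise heredity in every characteristic.

\begin{corollary}\label{homology}
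If $kX$ is piecewise hereditary, then $H_1(X,\Z)$ is free and $H_n(X,\Z)=0$ for $n\geq2$.
\end{corollary}

\begin{proof}
By Theorem \ref{posets}(a) and (P2), we have $H^n(X,F)\cong\HH^n(FX)=0$ for all $n\geq2$ and all $F$. Apply the universal coefficient theorem.
\end{proof}

\subsection{Example}
The hypothesis $\HH^2(A)=0$ cannot be dropped from Theorem \ref{main}. Let $H$ be the hereditary algebra with two sources, two sinks, and one arrow from each source to each sink. For $c\in k^*$, let $M_c$ be the module which is $k$ at each point, with one arrow acting by $c$ and the others by $1$.

For $c\neq1$, the double one-point extension $A=H[M_1][M_c]$ is tubular of type $(2,2,2,2)$, see \cite{Ri}, and so it is piecewise hereditary. It is schurian, and its semigroup is that of the ordinal sum $X$ of three antichains with two elements. The order complex of $X$ is a $2$-sphere, so $kX$ is not piecewise hereditary by Corollary \ref{homology}. Therefore $A$ has no multiplicative basis.

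\end{document}
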